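# Uniform exponential mixing for the complex Ginzburg–Landau equation kicked at random times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nersesyan proved polynomial mixing for the equation $\partial_tu-\nu\Delta u+i\beta|u|^2u=\eta$ with kicks at Poisson times, in dimension at most four. We prove exponential mixing when the kicks have an exponential moment. The convergence is uniform over all initial data and holds in every dimension. The kicks may be supported in an arbitrarily small subdomain, and their densities need no regularity. In dimension one, kicks along a single profile suffice for every viscosity. The main tool is a sharp deterministic estimate, which shows that solutions come down from infinity although the nonlinearity is conservative.

## 1. Results

Let $D\subset\mathbb R^n$ be a bounded connected domain with $C^2$ boundary, and let $\nu,\beta,\lambda>0$. We study
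$$\partial_tu-\nu\Delta u+i\beta|u|^2u=\sum_{k\ge1}\eta_k\,\delta(t-\tau_k),\qquad u|_{\partial D}=0.\tag{1}$$
Here $(\tau_k)$ is a Poisson process of rate $\lambda$. The kicks $\eta_k$ are i.i.d. copies of a random function $\eta$, independent of $(\tau_k)$. All function spaces are regarded as real vector spaces.

### Previous results

To my knowledge, the best mixing rate for (1) is that of Nersesyan [N, Theorem 4.2]. He assumes that $n\le4$ and $\eta=\sum b_j\xi_jg_j$, where $(g_j)$ is an orthonormal basis of $H^1_0$ and $\sum b_j^2<\infty$. The $\xi_j$ are independent, have uniformly bounded moments of every order, and have densities of bounded variation that charge every neighbourhood of $0$. Sufficiently many Dirichlet eigenfunctions must be forced directly. He obtains the rate $C_p(1+\mathcal H(u_0))t^{-p}$ for every $p$, where $\mathcal H(u)\asymp\int(|\nabla u|^2+|u|^4)$.

For the same equation with white noise, Kuksin and Nersesyan [KN] proved mixing in every dimension, without a rate. Exponential mixing is known for related PDEs with:

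- kicks at deterministic times [JNPS];
- bounded degenerate or localised noise [S15, KNS, N24, KS];
- localised Gaussian noise [LXZ1, LXZ2].

For degenerate Poisson noise it is known in finite dimension [NR]. Ergodicity with other jump noises is studied in [YWZ, PZZ].

None of these results gives an exponential rate for (1), even with bounded kicks. The obstruction is that a burst of $m$ kicks has probability about $e^{-m\log m}$. The available bounds for the resulting separation of solutions are $e^{Cm^6}$ in [N] and $e^{Cm^2}$ from the maximum principle. Theorem C reduces this to $e^{Cm}$.

### New results

Fix $q\in[2,\infty)$ with $q>n$. The phase space is $X=L^q(D;\mathbb C)$, with norm $\|\cdot\|$, and $\|\cdot\|_r$ denotes the $L^r$ norm. For $t>0$ the transition probability $P_t(u,\cdot)$ is concentrated on $\mathcal V=H^1_0\cap X$. Let $\|\cdot\|^*$ be the dual-Lipschitz norm over $\mathcal V$.

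We say that **(M)** holds if (1) has a unique stationary measure $\mu$, this measure is concentrated on $\mathcal V$, and
$$d(t)=\sup_{u\in X}\|P_t(u,\cdot)-\mu\|^*$$
satisfies the following.

- (a) $d(t)\to0$ as $t\to\infty$.
- (b) $d(t)\le Ct^{1-p}$ if $\mathbb E\|\eta\|^p<\infty$, where $p>1$.
- (c) $d(t)\le Ce^{-ct}$ for some $c>0$ if $\mathbb Ee^{\gamma\|\eta\|}<\infty$ for some $\gamma>0$.

Let $G$ be a finite-dimensional subspace of a separable Banach space. A finite measure $\ell$ is *absolutely continuous along $G$* if $\ell\ll\mathrm{Leb}_G\otimes\pi$ for some finite measure $\pi$ on a closed complement of $G$. This property passes to smaller measures. By continuity of translations in $L^1$, the translate $\ell^g$ is then continuous in $g\in G$ in total variation.

**Theorem A (any dimension, localised kicks).** Let $G_1\subset G_2\subset\cdots$ be finite-dimensional subspaces of $X$. Assume that the $L^2$-closure of their union contains $L^2(\mathcal O;\mathbb C)$ for some nonempty open set $\mathcal O\subset D$. For all $\nu,\beta,\lambda,B>0$ and $\alpha\in(0,1]$ there is $N$ such that (M) holds whenever

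1. $\mathbb E\|\eta\|\le B$, and
2. the law of $\eta$ dominates a measure of mass $\alpha$ that is absolutely continuous along $G_N$.

**Theorem B (one profile, any viscosity).** Let $D=(0,\pi)$, $q=2$ and $\eta=\xi h$. Assume that for some $a,c>0$:

1. $h\in L^\infty$, and its sine coefficients satisfy $|h_j|\ge cj^{-a}$ for all $j\ge1$;
2. $\xi$ is a complex random variable with a density on $\mathbb C$ and finite moments of all orders, and $\mathbb P(|\xi|\le\varepsilon)\ge c\varepsilon^a$ for $0<\varepsilon\le1$.

Then (M) holds for all $\nu,\beta,\lambda>0$.

For example, mixing is exponential if $\xi$ is a standard complex Gaussian and $h=x(\pi^2-x^2)$. The same holds for $h=1_{(0,x_0)}$ when $x_0/\pi$ is a quadratic irrational.

**Theorem C (deterministic).** There is $C=C(n,q)$ such that, for any $u_0\in X$ and any finite sequence of kicks in $X$ at arbitrary times,
$$\int_0^\infty\|u(t)\|_\infty^2\,dt\le\frac{C|D|^{1/n-1/q}}{\sqrt{\nu\beta}}\Big(\|u_0\|+\sum_k\|\eta_k\|\Big).\tag{2}$$
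In the absence of kicks,
$$\|u(t)\|_\infty\le\frac{C|D|^{1/n}}{\sqrt{\nu\beta}\;t}\qquad\text{for all }u_0\in X,\ t>0.\tag{3}$$

For $n\le3$, Theorem A contains the theorem of [N]: take $q=4$, $\alpha=1$, and $G_N$ spanned by eigenfunctions. For $n=4$ it requires kicks in some $L^q$ with $q>4$, which $H_0^1$ just fails to provide. Remark 3 shows that uniformity in the initial data also holds under exactly the hypotheses of [N], including $n=4$. The exponential moment in (c) is not assumed in [N], and I do not know whether it can be removed.

## 2. Preliminaries

Replacing $u(t)$ by $\sqrt{\beta/\nu}\,u(t/\nu)$, we assume from now on that $\nu=\beta=1$. Let $S_t$ be the unforced flow, and put $F(z)=-i|z|^2z$, so that $|DF(z)|\le3|z|^2$. For continuous data vanishing on $\partial D$, Kato's inequality and the maximum principle give
$$|S_tv|\le e^{t\Delta}|v|,\qquad |S_tv-S_tv'|\le e^{3\int_0^t(\|S_sv\|_\infty^2+\|S_sv'\|_\infty^2)\,ds}\,e^{t\Delta}|v-v'|.\tag{4}$$
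Hence $\|S_tv\|_\infty^2\le Ct^{-\kappa}\|v\|^2$, where $\kappa=n/q<1$. Therefore $S_t$ extends to $X$ and is Lipschitz on balls, and (1) defines a Feller process on $X$. Trajectories are taken right-continuous.

The difference $S_tv-S_tv'$ solves
$$\partial_tw=\Delta w+Vw,\qquad w|_{\partial D}=0,\tag{5}$$
with $V=\int_0^1DF(\theta S_tv+(1-\theta)S_tv')\,d\theta$. On balls of $X$, this potential is bounded and Lipschitz in $(v,v')$ for the norm $\sup_tt^\kappa\|V(t)\|_\infty$.

By Duhamel's formula and Gronwall's lemma, $S_t$ is therefore $C^1$, and $DS_t(v)$ is the propagator of (5) with $V=DF(S_\cdot v)$. Since $e^{t\Delta}$ is norm-continuous for $t>0$, both $S_tv$ and $DS_t(v)$ are uniformly continuous on $\{t_0\le t\le t_1,\ \|v\|\le R\}$ when $t_0>0$.

## 3. Proof of Theorem C

Points where $|u|$ differs rotate at different speeds. This creates gradients, as exploited by Kuksin [K], and the gradients dissipate mass. We quantify this by a finite-difference virial identity, followed by an iteration of De Giorgi type.

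By (4) and Fatou's lemma, it suffices to prove (2) when $u_0$ and the kicks lie in $C_c^\infty(D)$. We extend $u$ by zero outside $D$.

**Lemma 1.** Let $I=[t_0,t_1)$. Write $\eta_0=u(t_0)$, and let $\eta_1,\eta_2,\dots$ be the kicks in $(t_0,t_1)$. Suppose that $|\eta_k|\le b_k+f_k$, with constants $b_k\ge0$ and functions $f_k\ge0$ such that $\sum b_k\le a$ and $\sum\|f_k\|_2\le y$, where $a,y>0$. Then, for $0<\delta\le1$,
$$\int_I\big|\{|u(t)|>(1+\delta)a\}\big|\,dt\le C\delta^{-C}a^{-1}(y/a)^{2+2/n},\qquad C=C(n).$$

*Proof.* We may assume that $I$ is bounded. The statement is invariant under $u\mapsto a^{-1}u(t/a^2,x/a)$, so we take $a=1$. The symbols $\lesssim$ and $O(\cdot)$ allow factors $C\delta^{-C}$ that do not depend on $D$.

*Step 1: a fixed set.* By (4), $|u(t)|\le1+\sum_k\mathcal Mf_k$ on $I$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. Since $\mathcal M$ is bounded on $L^2$, the open set
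$$U=\{x:\sup_{t\in I}|u(t,x)|>1+\delta/4\}$$
satisfies $|U|\lesssim y^2$.

*Step 2: dissipation.* For $b\ge0$, the Hessian of $z\mapsto(|z|-b)_+^2$ is at least $2(1-b/|z|)_+$. So between kicks
$$\frac d{dt}\|(|u|-b)_+\|_2^2\le-2\int(1-b/|u|)_+|\nabla u|^2.\tag{6}$$
Let $b(t)\le1$ be the sum of the $b_k$ up to time $t$. At the $k$-th kick, $\|(|u|-b(t))_+\|_2$ increases by at most $\|f_k\|_2$. This norm therefore never exceeds $y$, and the total increase of its square is at most $2y^2$. Thus
$$e:=|\nabla u|^21_{\{|u|\ge1+\delta/2\}}\qquad\text{satisfies}\qquad\int_I\!\int e\lesssim y^2.\tag{7}$$

*Step 3: a momentum equation.* Choose a smooth $\phi\ge0$ supported in $\Lambda=[(1+\delta/2)^2,(1+\delta)^2]$, with $\int\phi^2=1$ and $\|\phi\|_{C^2}\lesssim1$. Put
$$\rho=|u|^2,\qquad w=\phi(\rho)\frac u{|u|},\qquad \mathcal P=\int_0^\rho\phi^2,$$
and let $\tilde\rho$ be the point of $\Lambda$ nearest to $\rho$.

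Between kicks, $w$ and $\mathcal P$ are smooth and supported in a fixed compact subset of $U$. Also $0\le\mathcal P\le1$, and $\mathcal P=1$ where $|u|\ge1+\delta$. Since the map $u\mapsto w$ commutes with rotations of $\mathbb C$, the chain rule gives
$$\partial_tw-\Delta w+i\rho w=O(e),\qquad|\nabla w|^2+|\nabla\mathcal P|^2+|\nabla\tilde\rho|^2\lesssim e.$$

For $z\in\mathbb R^n$ with $|z|\le1$, write $f^z=f(\cdot+z)$ and $j_z=\operatorname{Im}(\bar ww^z)$. Then
$$(\partial_t-\Delta)j_z=-(\rho^z-\rho)\operatorname{Re}(\bar ww^z)+O(e+e^z).$$
In this formula we may replace $\rho^z-\rho$ by $\tilde\rho^z-\tilde\rho$. Moreover $|w|=\phi(\tilde\rho)$, and $\mathcal P^z-\mathcal P=(\tilde\rho^z-\tilde\rho)\phi(\zeta)^2$ for some $\zeta$ between $\tilde\rho$ and $\tilde\rho^z$. Hence
$$\big|\mathcal P^z-\mathcal P-(\rho^z-\rho)\operatorname{Re}(\bar ww^z)\big|\lesssim|\tilde\rho^z-\tilde\rho|^2+|w^z-w|^2.$$
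Since $\|f^z-f\|_2\le\|\nabla f\|_2$, we obtain
$$(\partial_t-\Delta)j_z=-(\mathcal P^z-\mathcal P)+r_z,\qquad\|r_z\|_1\lesssim\int e.\tag{8}$$

*Step 4: the virial identity.* Let
$$\Xi(x)=\frac1{|\mathbb S^{n-1}|}\int_U\frac{x-x'}{|x-x'|^n}\,dx'.$$
Then $\operatorname{div}\Xi=1_U$, the field $\Xi$ is harmonic in $U$, and $\|\Xi\|_\infty\le C|U|^{1/n}\lesssim y^{2/n}$. Define
$$\mathcal I(t)=\int_{|z|\le1}\int z\cdot\Xi(x)\,j_z(t,x)\,dx\,dz.$$
The term $\Delta j_z$ contributes nothing to $\mathcal I'$, because $j_z\in C_c^\infty(U)$. With $\chi(z)=\frac12(1-|z|^2)_+$ we have $\int_{|z|\le1}z(\mathcal P^z-\mathcal P)\,dz=\nabla(\chi*\mathcal P)$. So (8) gives, between kicks,
$$\mathcal I'=\int_U\chi*\mathcal P+O\Big(y^{2/n}\int e\Big).$$

We have $|\mathcal I|\lesssim y^{2/n}|U|$. The jump of $w$ at a kick is $O(|\eta_k|1_U)$. Hence the absolute values of the jumps of $\mathcal I$ sum to $O\big(y^{2/n}(|U|+y|U|^{1/2})\big)$. Integrating in time and using (7), we get
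$$\int_I\!\int_U\chi*\mathcal P\lesssim y^{2+2/n}.$$

*Step 5: conclusion.* Since $\mathcal P\le1_U$,
$$\int_U\chi*\mathcal P\ge\int\chi(z)\Big(\|\mathcal P\|_2^2-\tfrac12\|\mathcal P^z-\mathcal P\|_2^2\Big)dz\ge\|\chi\|_1\big(\|\mathcal P\|_2^2-\|\nabla\mathcal P\|_2^2\big).$$
Therefore $\int_I\|\mathcal P\|_2^2\lesssim y^{2+2/n}+y^2$, which proves the lemma for $y\ge1$. For $y<1$, the Faber–Krahn inequality $\|\mathcal P\|_2^2\le C|U|^{2/n}\|\nabla\mathcal P\|_2^2$ and (7) give $\int_I\|\mathcal P\|_2^2\lesssim y^{2+4/n}\le y^{2+2/n}$. ∎

**Proof of (2).** For $s>0$ define
$$K_s(v)=\min_{b\ge0}\big\{b+s^{-1}\|(|v|-b)_+\|_2\big\}.$$
We use the following properties.

- $K_s$ is a continuous norm on $L^2$. By (6), it does not increase along $S_t$.
- $K_s(v)\le2s^{-2/q}\|v\|$, by the choice $b=s^{-2/q}\|v\|$.
- $K_s(v)\uparrow\|v\|_\infty$ as $s\downarrow0$.
- $K_s(v)=\|v\|_2/s$ for $s\ge|D|^{1/2}$.

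Suppose that $K_s(u(t_0))+\sum_{t_0<\tau_k<t_1}K_s(\eta_k)\le a$. Then Lemma 1 applies on $I=[t_0,t_1)$ with $y=sa$, and with any $a'\ge a$ in place of $a$. Integrating over the levels $(1+\delta)a'$ gives
$$\int_I\|(|u|-(1+\delta)a)_+\|_2^2\,dt\le C\delta^{-C}as^{2+2/n}.$$
By the definition of $K_{s/2}$, it follows that
$$\int_I\big(K_{s/2}(u)-(1+\delta)a\big)_+^2\,dt\le C\delta^{-C}as^{2/n}.\tag{9}$$

We now cut the time axis into such intervals. Put
$$M=\|u_0\|+\sum\|\eta_j\|,\qquad k(t)=K_s(u(t)),\qquad m(t)=K_s(u_0)+\sum_{\tau_j\le t}K_s(\eta_j).$$
Both $m$ and $m-k$ are nonnegative and nondecreasing. Hence $c=2m-k$ is nondecreasing and right-continuous, with values in $[0,2m(\infty)]$. Its increments dominate those of $m$ and those of $-k$.

Fix $\delta\in(0,1/5]$ and $\varepsilon>0$. Set $t_0=0$ and
$$a_i=k(t_i)+\varepsilon,\qquad t_{i+1}=\inf\{t>t_i:c(t)\ge c(t_i)+\delta a_i\}.$$
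This produces finitely many intervals, the last of them unbounded, and $\sum a_i\le3m(\infty)/\delta+\varepsilon$.

On $[t_i,t_{i+1})$, estimate (9) holds with $a=(1+\delta)a_i$. There we also have $k+\varepsilon\ge(1-\delta)a_i$, so $(1+\delta)^2a_i\le(1+4\delta)(k+\varepsilon)$. Sum over $i$, let $\varepsilon\to0$, and use $m(\infty)\le2s^{-2/q}M$. This yields
$$\big\|\big(K_{s/2}(u)-(1+4\delta)K_s(u)\big)_+\big\|_{L^2(0,\infty)}\le C\delta^{-C}s^{1/n-1/q}M^{1/2}.\tag{10}$$

For $s_0=2|D|^{1/2}$ we have $K_{s_0/2}=2K_{s_0}$. So (10) with $\delta=1/5$ gives $\|K_{s_0}(u)\|_{L^2}\le Cs_0^{1/n-1/q}M^{1/2}$. Now iterate (10) with $s_j=2^{-j}s_0$ and $\delta_j=\frac15(j+1)^{-2}$. The product $\prod(1+4\delta_j)$ converges. Since $q>n$, so does $\sum\delta_j^{-C}2^{-j(1/n-1/q)}$. Monotone convergence gives (2). ∎

**Proof of (3).** Let $J(t)=\int_t^\infty\|u\|_\infty^2$ and $C_D=C|D|^{1/n}$. By (2), $J(t)\le C_D\|u(t)\|_\infty$. Thus $J'\le-J^2/C_D^2$, and so $J(t)\le C_D^2/t$. Since $\|u\|_\infty$ is nonincreasing, $\frac t2\|u(t)\|_\infty^2\le J(t/2)\le2C_D^2/t$. ∎

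**Sharpness.** Both estimates have the right order for large data. Take $|u_0|\le m$ with $u_0=m$ on a ball. On that ball, $e^{-3m^2t}|u-me^{-im^2t}|$ is a subsolution of the heat equation. It vanishes initially and is bounded by $2m$, so at the centre it is at most $Cme^{-c/t}$. Hence, for large $m$, we have $\|u(t)\|_\infty\ge m/2$ for $t\le c'/m$.

## 4. A mixing criterion

The passage from stabilisation to coupling follows Shirikyan [S15]; see also [KNS]. We use a cyclic shift of the noise instead of a maximal coupling. This is why no regularity of the densities is needed.

Fix $T\ge1$. A *configuration* is $\omega=(\tau_1,\dots,\tau_k;\eta_1,\dots,\eta_k)$, with $k\ge0$ and $0<\tau_1<\dots<\tau_k<T$. We use the following notation.

- $\mathbb P_T$ is the law of the random configuration.
- $M(\omega)=\sum_j(1+\|\eta_j\|)$.
- For $g\in X^k$, the configuration $\omega+g$ has kicks $\eta_j+g_j$, and $\|g\|=\sum\|g_j\|$.
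- $\Psi(u,\omega)$ is the solution at time $T$, and $D\Psi(u,\omega)(w,g)$ is its derivative with respect to the initial value and the kicks.

Apply (3) on the longest kick-free interval, and apply (2) in (4). With $C_0$ independent of $T$, this gives
$$\|\Psi(u,\omega)\|\le C_0(1+M),\qquad\|\Psi(u,\omega)-\Psi(u',\omega)\|\le e^{C_0(\|u\|+\|u'\|+M)}\|u-u'\|.\tag{11}$$

Call $\omega$ *$(G,\Gamma)$-stabilisable* if there is $K=K(\omega)\ge1$ with the following property. For all $\|u\|\le\Gamma$ and $w\in X$, some $g\in G^k$ satisfies
$$\|g\|\le K\|w\|,\qquad\|D\Psi(u,\omega)(w,g)\|\le e^{-\Gamma}\|w\|.$$

**Proposition 2.** Let $\mathbb E\|\eta\|\le B$. There is $C_*=C_*(D,q,\lambda,B)$ such that (M) holds whenever there exist $T\ge1$, $\Gamma>0$, a finite-dimensional subspace $G\subset X$ and a measure $Q\le\mathbb P_T$ with these properties:

1. $Q$ is concentrated on $(G,\Gamma)$-stabilisable configurations;
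2. on configurations with $k$ kicks, $Q$ is absolutely continuous along $G^k$;
3. its total mass $|Q|$ satisfies $\Gamma|Q|\ge C_*T$.

*Proof.* Put $L=C_0+1$, $C_1=(2L+1)C_0$, $Z=C_1(1+M)$ and
$$C_*=4\big(C_1(1+\lambda+\lambda B)+6\big).$$
Then $\Gamma|Q|/4\ge\mathbb EZ+6$. Define
$$\Phi(u,u')=-\log\|u-u'\|-L(\|u\|+\|u'\|)\in(-\infty,\infty].$$
Write $\Phi^+$ for its value at time $T$. If both solutions use the same configuration, (11) gives
$$\Phi^+\ge\Phi+\|u\|+\|u'\|-Z.\tag{12}$$

*Step 1: finitely many controls.* By Section 2, each stabilisable $\omega_*$ is the centre of an open ball $O$ of configurations with two properties. First, $Z$ varies by at most $1$ on $O$. Second, for some $r>0$,
$$\|D\Psi(v,\omega)-D\Psi(u,\omega_*)\|\le\frac{e^{-\Gamma}}{1+2K(\omega_*)}$$
whenever $\omega\in O$, $\|u\|,\|v\|\le\Gamma$ and $\|u-v\|\le r$.

By separability, finitely many such balls $O_1,\dots,O_J$, with centres $\omega_i$, carry at least half the mass of $Q$. Let $Q_i$ be the restriction of $Q$ to $O_i\setminus\bigcup_{j<i}O_j$, discarding those that vanish. Put $Q_0=\mathbb P_T-\sum_{i\ge1}Q_i$ and $Z_i=2+\sup_{O_i}Z$.

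Let $\|u\|,\|u'\|\le\Gamma$ and $w=u'-u\ne0$. Let $g^i$ be the first element of a fixed dense sequence in $G^k$ such that
$$\|g^i\|<2K(\omega_i)\|w\|,\qquad\|D\Psi(u,\omega_i)(w,g^i)\|<2e^{-\Gamma}\|w\|.$$
This is a Borel function of $(u,u')$. Let $\|w\|$ be small and $\omega,\omega'\in O_i$. Integration along a segment gives
$$\|\Psi(u',\omega')-\Psi(u,\omega)\|\le\begin{cases}3e^{-\Gamma}\|w\|&\text{if }\omega'=\omega+g^i,\\ C_2m\|w\|&\text{if }\omega'=\omega-(m-1)g^i,\end{cases}\tag{13}$$
where $C_2\ge1$ does not depend on the integer $m\ge1$. Fix $m\ge4$ with $\log(C_2m)\le m$.

*Step 2: the cyclic coupling.* Let $\ell=Q_i/|Q_i|$, $g=g^i$ and
$$\varsigma=\frac1m\bigwedge_{j=0}^{m-1}\ell^{-jg}.$$
Then $\sum_{j=0}^{m-1}\varsigma^{jg}\le\ell$. For $j=0,\dots,m-1$, take the image of $\varsigma$ under
$$\zeta\mapsto(\zeta+jg,\ \zeta+j'g),\qquad j'=j+1\bmod m.$$
Add these $m$ measures, and put the remainder $\ell-\sum\varsigma^{jg}$ on the diagonal. The result is a coupling $(\omega,\omega')$ of $\ell$ with itself, depending measurably on $g$. It has three outcomes:

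- $\omega'=\omega+g$, with probability $(m-1)|\varsigma|$;
- $\omega'=\omega-(m-1)g$, with probability $|\varsigma|\le1/m$;
- $\omega'=\omega$ otherwise.

By property 2, $m|\varsigma|\to1$ as $g\to0$. Since $\|w\|\le e^{-\Phi}$, we can fix $x_0\ge0$ so large that the following holds for every $i\ge1$ when $\Phi\ge x_0$: estimate (13) applies, and the first outcome has probability at least $1/2$.

*Step 3: one step of the coupled chain.* Choose $i\in\{0,\dots,J\}$ with probability $|Q_i|$. If $i\ge1$, $x_0\le\Phi<\infty$ and $\|u\|+\|u'\|\le\Gamma$, use the cyclic coupling. Otherwise draw $\omega$ from $Q_i/|Q_i|$ and set $\omega'=\omega$. Both $\omega$ and $\omega'$ have law $\mathbb P_T$.

Let $W$ be an independent variable equal to $\Gamma$ with probability $1/2$, to $-\log(C_2m)$ with probability $1/m$, and to $0$ otherwise. Put $Y=-Z(\omega)$ if $i=0$, and $Y=W-Z_i$ if $i\ge1$. The law of $Y$ does not depend on $(u,u')$.

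If $x_0\le\Phi<\infty$, then $\Phi^+-\Phi$ stochastically dominates $Y$. To see this, condition on $i$.

- For $i=0$, use (12).
- For $i\ge1$ and $\|u\|+\|u'\|>\Gamma$, (12) gives an increment of at least $\Gamma-Z_i$.
- In the remaining case, (11)–(13) show that the three outcomes give increments of at least $\Gamma-Z_i$, $-\log(C_2m)-Z_i$ and $-Z_i$, respectively.

Finally, $|Y|\le Z+C$ and
$$\mathbb EY\ge-\mathbb EZ-3+\Gamma|Q|/4-1\ge2.$$
Since $M$ is a compound Poisson sum, $Y$ has a $p$-th or an exponential moment whenever $\|\eta\|$ does.

*Step 4: repeated attempts, as in [N].* Iterating Step 3 gives a Markov chain $(u_k,u_k')$ with marginals $P_{kT}(u,\cdot)$ and $P_{kT}(u',\cdot)$. Put $\Phi_k=\Phi(u_k,u_k')$. On an enlarged probability space, quantile coupling gives copies $Y_k$ of $Y$, each independent of the past, such that
$$\Phi_k\ge\Phi_{k-1}+Y_k\qquad\text{whenever }\Phi_{k-1}\ge x_0.$$

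Set $r_j=\mathbb P(Y_1+\dots+Y_i<i\text{ for some }i\ge j)$. Since $\mathbb EY\ge2$, we have $r_1<1$ and $r_j\to0$. In case (c), Chernoff's bound gives $r_j\le Ce^{-cj}$. In case (b) we use the Baum–Katz theorem [BK]: if $\mathbb E|Y|^p<\infty$ with $p>1$, then for every $\varepsilon>0$,
$$\sum_jj^{p-2}\,\mathbb P\Big(\sup_{i\ge j}\Big|\frac{Y_1+\dots+Y_i}i-\mathbb EY\Big|>\varepsilon\Big)<\infty.$$
Hence $\sum j^{p-2}r_j<\infty$.

By (3), there is $k_1\ge1$ such that $\Phi_{k_1}\ge x_0$, for every initial pair, whenever there is no kick in $(0,k_1T]$. Let
$$\sigma=\min\{k\ge k_1:\Phi_k<x_0+k-k_1\}.$$
Uniformly in the initial pair,
$$\mathbb P(\sigma=\infty)\ge c_1:=e^{-\lambda k_1T}(1-r_1)>0,\qquad\mathbb P(k_1+j\le\sigma<\infty)\le r_j\quad(j\ge1).$$
If $\sigma<\infty$, start a new attempt at time $\sigma$, and continue in this way. Let $\Sigma$ be the total length of the failed attempts. Then
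$$\|u_k-u_k'\|\le e^{-(k-\Sigma-k_1)}\qquad\text{for }k\ge\Sigma+k_1.\tag{14}$$

The $i$-th attempt takes place with probability at most $(1-c_1)^{i-1}$. The strong Markov property gives the following bounds, all uniform in $(u,u')$.

- (a) For every $i$, $\mathbb P(\Sigma>i(k_1+j))\le(1-c_1)^i+ir_j$. So $\mathbb P(\Sigma>k)\to0$.
- (b) The contribution of the $i$-th attempt to $\Sigma$ has $(p-1)$-th moment at most $C(1-c_1)^{i-1}$. So $\mathbb E\Sigma^{p-1}\le C$, by subadditivity if $p\le2$ and by Minkowski's inequality otherwise.
- (c) For small $c>0$ we have $\mathbb E[e^{c\sigma};\sigma<\infty]\le1-c_1/2$. So $\mathbb Ee^{c\Sigma}\le2/c_1$.

*Step 5: conclusion.* Duhamel's formula on $[s/2,s]$ and (3) give
$$\|(-\Delta)^{3/4}S_sv\|_2\le Cs^{-3}\qquad\text{for all }v\in X,\ 0<s\le1.\tag{15}$$
Take $s=e^{-k/24}$. Outside an event of probability at most $2\lambda s$, neither solution is kicked in $(kT-s,kT]$. Then $\|(-\Delta)^{3/4}(u_k-u_k')\|_2\le Ce^{k/8}$. Combine this with (14) and the inequality $\|\nabla w\|_2\le\|w\|_2^{1/3}\|(-\Delta)^{3/4}w\|_2^{2/3}$. We obtain
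$$\|P_{kT}(u,\cdot)-P_{kT}(u',\cdot)\|^*\le2\,\mathbb P(\Sigma+k_1>k/2)+Ce^{-k/24}.$$

The function $\bar d(t)=\sup_{u,u'}\|P_t(u,\cdot)-P_t(u',\cdot)\|^*$ is nonincreasing by the Markov property. It therefore obeys the bounds (a)–(c). Also $\|P_{t+s}(u',\cdot)-P_t(u,\cdot)\|^*\le\bar d(t)$.

By completeness, the transition probabilities converge to a probability measure $\mu$ on $\mathcal V$, and $d\le\bar d$. The Feller property shows that $\mu$ is stationary. Uniform convergence shows that it is the only stationary measure. ∎

**Remark 3.** Assume exactly the hypotheses of [N], with $n\le4$. An unforced $H^1_0$ solution lies in $H^2\subset L^q$ at almost every time, so (3) and (15) apply to it. If there are $k$ kicks in $(0,1]$, then $\mathcal H\le C(k+1)^6$ at the end of the longest kick-free interval. The functional $\mathcal H$ decreases between kicks [N, (2.2)], and $\mathcal H(v+\eta)\le8\mathcal H(v)+8\mathcal H(\eta)$. Since $k$ is Poisson, $\sup_{u_0}\mathbb E\mathcal H(u(1))<\infty$. Applying [N] from time $1$ removes the factor $1+\mathcal H(u_0)$ from its estimate.

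## 5. Proof of Theorem A

We need unique continuation at the time of a kick, where the potential may be singular. The proof adapts Poon's frequency function [P]. Its use for impulse control follows Phung, Wang and Xu [PWX].

**Lemma 4.** Let $\varphi\in C([0,t_1];L^2(D))\cap L^2(0,t_1;H^1(D))$ satisfy $|\partial_t\varphi+\Delta\varphi|\le Rt^{-\kappa}|\varphi|$ with $\kappa<1$. If $\varphi(0)$ vanishes on a nonempty open subset of $D$, then $\varphi(0)=0$.

*Proof.* Let $\mathcal B\Subset D$ be a ball, which we take to be centred at $0$, and suppose that $\varphi(0)$ vanishes near $0$. By connectedness, it suffices to show that $\varphi(0)=0$ on $\mathcal B$. Suppose not. Then there is $t_0\in(0,t_1)$ such that $\|\varphi(t)\|_{L^2(\mathcal B)}\ge c>0$ on $[0,t_0]$ and $\varphi(t_0)\in H^1$.

Take $\chi\in C_c^\infty(D)$ equal to $1$ on $\mathcal B$. Put $z=\chi\varphi$ and $f=\partial_tz+\Delta z$. For small $\varepsilon>0$, let $s=t+\varepsilon$ and $\varrho=s^{-n/2}e^{-|x|^2/4s}$. Write $\langle\cdot,\cdot\rangle$ and $|\cdot|_\varrho$ for the inner product and norm of $L^2(\varrho\,dx)$. Define
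$$H=|z|_\varrho^2,\qquad I=|\nabla z|_\varrho^2,\qquad\mathcal N=sI/H,\qquad\mathcal L=-\Delta+\frac x{2s}\cdot\nabla.$$
All constants below are independent of $\varepsilon$.

The cutoff terms in $f$ are supported outside $\mathcal B$, where $\varrho$ is smaller than it is anywhere in $\mathcal B$. Therefore
$$|f|_\varrho\le bH^{1/2},\qquad b(t)=C\big(t^{-\kappa}+\|\varphi(t)\|_{H^1}\big),\qquad\int_0^{t_0}(b+tb^2)\,dt<\infty.$$

Locally in $t>0$, parabolic regularity gives $z\in H^1_tL^2_x\cap L^2_tH^2_x$. Using $\partial_t\varrho=\Delta\varrho$ and Bochner's identity $|\mathcal Lz|_\varrho^2=|\nabla^2z|_\varrho^2+I/(2s)$, we get
$$H'=2I+2\langle f,z\rangle,\qquad I'=2|\mathcal Lz|_\varrho^2-I/s+2\langle f,\mathcal Lz\rangle.$$
With $y=\mathcal Lz-(I/H)z$, it follows that
$$\mathcal N'=\frac{2s}H\big(|y|_\varrho^2+\langle f,y\rangle\big)\ge-\frac{sb^2}2.$$

On $[\varepsilon,t_0]$ we have $s\le2t$. Hence $\mathcal N\le N_0$ there, for a constant $N_0$. Then $(\log H)'\le2N_0/s+2b$ gives $H(\varepsilon)\ge c\varepsilon^{2N_0}$.

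On $[0,\varepsilon]$ we compare $z$ with the whole-space solution $z^0(t)=e^{(\varepsilon-t)\Delta}z(\varepsilon)$. The same identities with $f=0$ show that its frequency is at most $N_0$. Thus $|z^0(0)|_\varrho^2\ge4^{-N_0}H(\varepsilon)$. Apply the inequality $(H^{1/2})'\ge-|f|_\varrho$ first to $z$ and then to $z-z^0$. This gives $H\le CH(\varepsilon)$ on $[0,\varepsilon]$ and
$$|z(0)-z^0(0)|_\varrho\le CH(\varepsilon)^{1/2}\int_0^\varepsilon b\,dt.$$
So $H(0)\ge c\varepsilon^{2N_0}$ for small $\varepsilon$. But $z(0)$ vanishes near $0$, so $H(0)\le C\varepsilon^{-n/2}e^{-c/\varepsilon}$. This is a contradiction. ∎

**Lemma 5.** For all $R,\varepsilon>0$ there is $N$ with the following property. Let $A$ be the $L^2$ propagator of (5) from time $0$ to time $1/4$, where $|V|\le Rt^{-\kappa}$. Then for every $w\in L^2$ there is $g\in G_N$ with
$$\|g\|_2\le N\|w\|_2,\qquad\|A(w+g)\|_2\le\varepsilon\|w\|_2.$$

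*Proof.* Let $\Pi_N$ be the $L^2$-orthogonal projection onto $G_N$. We claim that for some $N$, and for all such $V$ and all $\psi\in L^2$,
$$\|A^*\psi\|_2^2\le\varepsilon^2\|\psi\|_2^2+N^2\|\Pi_NA^*\psi\|_2^2.\tag{16}$$

Otherwise, for each $N$ there are $V_N$ and a unit vector $\psi_N$ violating (16). Let $\varphi_N$ solve $\partial_t\varphi_N+\Delta\varphi_N+V_N^*\varphi_N=0$ with $\varphi_N(1/4)=\psi_N$. These solutions are bounded in $L^\infty_tL^2_x\cap L^2_tH^1_0$, and
$$\|\varphi_N(t)-e^{s\Delta}\varphi_N(t+s)\|_2\le Cs^{1-\kappa}.$$
Since the heat semigroup is compact, they are precompact in $C([0,1/8];L^2)$. A subsequential limit $\varphi$ satisfies the differential inequality of Lemma 4, and $\|\varphi(0)\|_2\ge\varepsilon$. Since $\Pi_N\varphi_N(0)\to0$, the function $\varphi(0)$ is orthogonal to every $G_j$, and so it vanishes on $\mathcal O$. This contradicts Lemma 4.

We now use the regularised Gramian, as in [HM]. Put
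$$\psi=(\varepsilon^2+N^2A\Pi_NA^*)^{-1}Aw,\qquad g=-N^2\Pi_NA^*\psi.$$
Then $A(w+g)=\varepsilon^2\psi$. The right-hand side $\mathcal Q$ of (16) equals $(w,A^*\psi)_{L^2}$, which is at most $\|w\|_2\mathcal Q^{1/2}$. So $\mathcal Q\le\|w\|_2^2$, and both bounds follow. ∎

**Proof of Theorem A.** Restrict the measure in hypothesis 2 to $\{\|\eta\|\le2B/\alpha\}$. By Markov's inequality, the restriction $\ell_0$ has mass at least $\alpha/2$. Take $T=1$. On configurations with one kick, let
$$Q=\lambda e^{-\lambda}1_{(0,1/2)}(\tau)\,d\tau\otimes\ell_0(d\eta).$$
With $\Gamma=4e^\lambda C_*/(\lambda\alpha)$, we have $\Gamma|Q|\ge C_*$.

For $\|u\|\le\Gamma$ and $Q$-almost every configuration, the point $v=S_\tau u+\eta$ has norm at most $\Gamma+2B/\alpha$. Let $A$ be the propagator of Lemma 5 for $V=DF(S_\cdot v)$. Linear smoothing from $L^2$ to $L^q$ over the remaining time, which is at least $1/4$, gives
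$$\|D\Psi(u,\omega)(w,g)\|\le C\|A(DS_\tau(u)w+g)\|_2,\qquad\|DS_\tau(u)w\|_2\le C\|w\|.$$
The constant $C$ and the bound $R$ on the potential depend only on $D,q,\lambda,B,\alpha$.

Apply Lemma 5 with $\varepsilon=e^{-\Gamma}/C^2$. It gives $N$ such that $Q$-almost every configuration is $(G_N,\Gamma)$-stabilisable. Proposition 2 now applies. ∎

## 6. Proof of Theorem B

One kick now gives only one complex direction of control. We accumulate these directions one at a time, and preserve them by the cone condition from the theory of inertial manifolds [MS].

Normalise $\|h\|=1$, and let $h_j$ be the coefficients of $h$ in the orthonormal sine basis. Put $G=\mathbb Ch$ and $\Theta_k=9/|h_{k+1}|$ for $k\ge0$. Let $\pi_k$ be the projection onto the first $k$ complex sine modes, and let $\pi_k^\perp=1-\pi_k$.

### Step 1: cones

Let $w$ solve the linearised equation along a trajectory $u$. Put
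$$b(t)=3\|u(t)\|_\infty^2,\qquad p=\|\pi_kw\|,\qquad r=\|\pi_k^\perp w\|.$$
Call $\theta=r/p$ the *$k$-slope* of $w$. The energy inequalities are
$$p'\ge-k^2p-b(p+r),\qquad r'\le-(k+1)^2r+b(p+r).\tag{17}$$
Hence $\theta'\le-(2k+1)\theta+b(1+\theta)^2$. This has three consequences.

- **(S1)** While $b\le k/3$, each of the conditions $\theta\le1/2$ and $\theta\le1$ is preserved.
- **(S2)** Let $\Theta\ge1$. While $b\le1/(8\Theta)$, we have $\theta'\le-\theta/2$ for $\theta\in[1/\Theta,\Theta]$. So a slope at most $\Theta$ stays at most $\Theta$, and it is at most $1/\Theta$ after time $4\log\Theta$.
- **(S3)** While $\theta$ and $b$ are bounded, $p'\ge-Cp$. So $p$ stays positive, and on bounded time intervals earlier values of $\|w\|$ are bounded by a constant times later ones.

### Step 2: an event of positive probability

By (3) and (4), $\|S_tv\|_\infty\le Ce^{-t}$ for all $v$ and all $t\ge1$. Put $\varepsilon_k=(96\Theta_k)^{-1/2}$. Choose integers $l_k>4\log\Theta_k$, with $l_k=O(\log(k+2))$, such that
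$$\|S_tv\|_\infty\le\varepsilon_k\qquad\text{for all }v\text{ and all }t\ge l_k-4\log\Theta_k.$$

Call a time interval of length $2l_k+1$ *$k$-quiet* if it contains exactly one kick, this kick lies in the middle unit interval, and $\|\xi h\|_\infty\le\varepsilon_k$. In a $k$-quiet interval, $b\le1/(8\Theta_k)$ from time $4\log\Theta_k$ before the kick until the end, whatever the initial state. By the hypotheses on $h$ and $\xi$, there is an integer $A\ge1$ such that a given interval is $k$-quiet with probability at least $(k+2)^{-A}$.

Call a unit interval $(j,j+1]$ *$k$-tame* if $\sum(1+|\xi_i|)\le k^{1/3}$, where the sum is over its kicks. Since $\xi$ has all moments, this fails with probability $O(k^{-m})$ for every $m$.

Set $s_0=0$. Cut the time after $s_k$ into consecutive intervals of length $2l_k+1$, and let $s_{k+1}$ be the end of the first $k$-quiet one. Call $(s_k,s_{k+1}]$ *stage $k$*. Fix a large $k_0$.

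- For $k<k_0$, stage $k$ is *successful* if its first interval is already $k$-quiet.
- For $k\ge k_0$, it is *successful* if its length is at most $(k+2)^{A+1}$ and all its unit intervals are $k$-tame.

By the strong Markov property of the noise, these events are independent. Each has positive probability. For $k\ge k_0$, the failure probability is at most
$$e^{-ck/\log k}+(k+2)^{A+1}O(k^{-m}),$$
which is summable. So all stages are successful with some probability $2p_0>0$.

We also need an amplitude bound. Suppose that $\|u(s_k)\|_\infty\le1/3$. As long as the unit intervals after $s_k$ are $k$-tame, we have $\|u(t)\|_\infty\le Ck^{1/3}$. In the first unit interval this follows from the maximum principle. Afterwards it follows from (3), applied on the longest kick-free subinterval of $(t-1,t]$. We take $k_0$ so large that, in this situation,
$$b(t)\le k/3\qquad(k\ge k_0).\tag{18}$$

### Step 3: each stage adds a complex direction

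A *controlled solution* is a solution of the linearised equation with zero initial value and jumps in $G$ at the kick times.

*Claim.* Let $k\ge1$, and suppose that stages $0,\dots,k-1$ are successful. Then, for every initial state, $\|u(s_k)\|_\infty\le1/3$. Moreover, there is a real $2k$-dimensional space $E_k$ of controlled solutions, with no jumps after $s_k$, such that for each nonzero $e\in E_k$:

- $e(s_k)$ has $k$-slope at most $1/2$;
- the control of $e$ has norm at most $C_k\|e(s_k)\|$, with $C_k$ independent of the initial state.

We argue by induction, starting from $E_0=\{0\}$. In a successful stage $k\ge1$ we have $b\le k/3$. For $k\ge k_0$ this is (18). For $k<k_0$ the stage is a single quiet interval, so $b\le1/3$.

By (S1) and (S2), at the kick of the quiet interval every $e\in E_k$ satisfies
$$\|\pi_k^\perp e\|\le\tfrac19|h_{k+1}|\,\|\pi_ke\|.$$
Allow a jump $ch$, with $c\in\mathbb C$, at this kick, and put $z=e+ch$. Since $\|\pi_ke\|\le\|\pi_{k+1}z\|+|c|$, the $(k+1)$-th coefficient of $z$ gives
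$$|c||h_{k+1}|\le\|\pi_{k+1}z\|+\tfrac19|h_{k+1}|\big(\|\pi_{k+1}z\|+|c|\big).$$
Therefore
$$|c|\le\frac{2\|\pi_{k+1}z\|}{|h_{k+1}|},\qquad\|\pi_{k+1}^\perp z\|\le\|\pi_k^\perp e\|+|c|\le\Theta_k\|\pi_{k+1}z\|.$$

So these solutions form a space $E_{k+1}$ of dimension $2k+2$. By (S2), their $(k+1)$-slopes at $s_{k+1}$ are at most $1/\Theta_k\le1/2$. The bound on the controls follows from the bound on $|c|$, from (S3) and from the induction hypothesis. Finally, $\|u(s_{k+1})\|_\infty\le2\varepsilon_k\le1/3$. This proves the claim.

### Step 4: stabilisation

Take $k$ large, and set $T=2k^{A+3}$ and $\Gamma=kT$. Let $\mathcal G$ be the event that stages $0,\dots,k-1$ are successful and that all unit intervals in $(0,T]$ are $k$-tame.

For large $k$, this event depends only on the noise in $(0,T]$, and $\mathbb P(\mathcal G)\ge p_0$. On $\mathcal G$ we have $s_k\le T/2$ and $M\le Tk^{1/3}$. By (18), we also have $b\le k/3$ on $[s_k,T]$.

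Let $\|u(0)\|\le\Gamma$, and let $w$ solve the linearised equation without jumps. By (2),
$$\|w(s_k)\|\le e^{CkT}\|w(0)\|,$$
with $C$ independent of $k$.

By (S1) and (S3), the map $e\mapsto\pi_ke(T)$ is injective on $E_k$. By dimension, it is onto the range of $\pi_k$. Choose $e\in E_k$ so that $z=w+e$ satisfies $\pi_kz(T)=0$.

Then $\|\pi_kz\|\le\|\pi_k^\perp z\|$ throughout $[s_k,T]$. Otherwise (S1) and (S3) would give $\pi_kz(T)\ne0$. So (17) yields
$$\|z(T)\|\le e^{-k^2T/2}\|\pi_k^\perp z(s_k)\|.$$
At time $s_k$,
$$\|\pi_ke\|-\|w\|\le\|\pi_kz\|\le\|\pi_k^\perp z\|\le\|w\|+\tfrac12\|\pi_ke\|.$$
Hence $\|e(s_k)\|\le6\|w(s_k)\|$ and $\|\pi_k^\perp z(s_k)\|\le3\|w(s_k)\|$. The control is therefore bounded by a constant times $\|w(0)\|$. For large $k$,
$$\|z(T)\|\le3e^{-k^2T/2+CkT}\|w(0)\|\le e^{-\Gamma}\|w(0)\|.$$

Thus every configuration in $\mathcal G$ is $(G,\Gamma)$-stabilisable. Let $Q$ be the restriction of $\mathbb P_T$ to $\mathcal G$. It has property 2 of Proposition 2 because $\xi$ has a density. Finally, $\Gamma|Q|\ge kp_0T\ge C_*T$ for large $k$. Proposition 2 gives (M). ∎
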